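\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,21.5cm},centering]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\hV}{\widehat V}
\newcommand{\hM}{\widehat M}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[A short proof of the Lenard--Balescu correction]{A short proof of the Lenard--Balescu correction\\ for a tagged particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

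\begin{document}

\begin{abstract}
A tagged particle in a mean-field gas of $N$ particles at equilibrium is expected to thermalize on the timescale $O(N)$, following a Fokker--Planck equation of Lenard--Balescu type. Using a hierarchy of cumulants, Duerinckx and Saint-Raymond derived the corresponding operator from Newton's equations on timescales $O(N^r)$ with $r<\frac1{18}$. We give a short self-contained proof of their theorem, based on a pointwise bound for the joint density, Duhamel's formula, and a scalar Volterra equation. It also yields an error estimate at each time and covers all $r<\frac18$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}
We study $N+1$ classical particles on the torus $\T^d=\R^d/\Z^d$, interacting through an even potential $V$ in the mean-field scaling. Their states $z_j^t=(x_j^t,v_j^t)$ in $\D:=\T^d\times\R^d$ solve
\begin{equation}\label{eq:newton}
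\frac{d}{dt}x_j^t=v_j^t,\qquad\frac{d}{dt}v_j^t=-\frac1N\sum_{l:\,l\ne j}\nabla V(x_j^t-x_l^t),\qquad0\le j\le N.
\end{equation}
Particle $0$ is tagged, and the others form a bath at inverse temperature $\beta>0$. This means that the initial states $z_j^\circ=(x_j^\circ,v_j^\circ)$ are random, with joint density
\begin{equation}\label{eq:initial}
F_N^\circ:=f^\circ(v_0)\,Z_{N,\beta}^{-1}\exp\Big(-\frac\beta2\sum_{j=1}^N|v_j|^2-\frac\beta{2N}\sum_{1\le j\ne l\le N}V(x_j-x_l)\Big),
\end{equation}
where $f^\circ$ is a probability density on $\R^d$ and $Z_{N,\beta}$ is the normalizing constant. We write $F_N^t$ for the joint density at time $t$ and $f_N^{1;t}$ for the density of $v_0^t$.

As the system is spatially homogeneous, the Vlasov approximation predicts that $f_N^{1;t}$ does not move. The theory of Lenard~\cite{Lenard} and Balescu~\cite{Balescu} describes the next order: $f_N^{1;Nt}$ should approach the solution of
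\begin{equation}\label{eq:FP}
\partial_tf=\nabla\cdot\big(D_\beta(\nabla f+\beta vf)\big).
\end{equation}
With $M_\beta(v):=(\frac\beta{2\pi})^{d/2}e^{-\beta|v|^2/2}$ and $\Lambda:=2\pi\Z^d\setminus\{0\}$, the diffusion tensor and the dispersion function are
\begin{align}
D_\beta(v)&:=\sum_{k\in\Lambda}(k\otimes k)\,\frac{\pi\hV(k)^2}{|k|\,|\e_\beta(k,k\cdot v)|^2}\Big(\frac\beta{2\pi}\Big)^{\frac12}e^{-\frac\beta2(v\cdot\frac k{|k|})^2},\label{eq:D}\\
\e_\beta(k,k\cdot v)&:=1-\hV(k)\int_{\R^d}\frac{\beta k\cdot v_*}{k\cdot(v-v_*)-i0}\,M_\beta(v_*)\,dv_*.\label{eq:eps}
\end{align}

\medskip
Duerinckx and Saint-Raymond~\cite{DSR} proved that the right-hand side of~\eqref{eq:FP} gives the $O(\frac1N)$ correction for $t\sim N^r$ with $0<r<\frac1{18}$. They rewrite the BBGKY hierarchy in terms of cumulants and bound these with the help of a large deviation theorem. They then truncate the hierarchy in negative Sobolev spaces, and compute two- and three-particle resolvents by contour deformation. We know of no other proof of this result. A nonlinear version for $t\ll\log N$ is given in~\cite{D21}. The timescale $t\sim N$ has been reached in two simplified models without screening: a truncated hierarchy, by Duerinckx and Le Bihan~\cite{DLB}, and a bath of particles that do not interact with each other, by Bodineau and Le Bris~\cite{BLB}.

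\medskip
In this note we prove the theorem of~\cite{DSR} without any hierarchy. We follow the formal route of Klimontovich~\cite{Klim}, who works with the empirical measure, together with the classical splitting of the force into a polarization drag and a fluctuating field~\cite{RR,Hubbard}, the latter being a sum over dressed particles~\cite{Rostoker}; see~\cite{Chavanis,NVW} for recent accounts. For bounded times, fluctuations of the empirical measure were analyzed in~\cite{BH,Lancellotti}. Our task is to control the remainders in this computation for times growing like a power of $N$. Three observations suffice.
\begin{enumerate}[$\bullet$]
\item Since $\hV\ge0$, the density $F_N^t$ is bounded by a constant times $M_\beta^{\otimes(N+1)}$, at all times. Fluctuations are therefore always $O(N^{-1/2})$, and no Gr\"onwall argument is needed.
\item The Fourier modes of the spatial density solve a scalar Volterra equation with a quadratic remainder, and a Neumann series inverts it.
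\item The remainder has size $\frac1N$, like the effect that we want to compute. To leading order, however, it depends only on the initial bath. It thus drops out when we average over the initial position of the tagged particle.
\end{enumerate}
The first two points adapt known ideas. Domination by an invariant measure is a standard tool for tagged particles~\cite{BLLS,BGSR}, and the Volterra equation is that of linear Landau damping~\cite{Penrose,MV}. From~\cite{DSR} we keep the principle of inserting time-uniform equilibrium bounds into finitely many Duhamel iterations. An expansion of the tagged trajectory around free flight is also used in~\cite{BLB}.

\subsection{Main result}
The following statement contains~\cite[Theorem~1]{DSR}. The hypotheses are the same, with an explicit constant in the condition on the temperature.

\begin{theor}\label{th:main}
Let $d\ge1$, and suppose that
\begin{itemize}
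\item $V\in W^{4,\infty}(\T^d)$ is real and even, with $\hV\ge0$;
\item $\beta\|V\|_{\Ld^\infty}\le\frac12$;
\item $f^\circ/M_\beta\in\Ld^\infty(\R^d)$.
\end{itemize}
Then $D_\beta\in C^1_b(\R^d)$, and there is $\gamma>0$ such that, for all $N\ge1$, $t\ge0$, and all real $\varphi\in C^\infty_c(\R^d)$ with $\|\nabla\varphi\|_{W^{2,\infty}}\le1$,
\begin{equation}\label{eq:main}
\bigg|N\frac d{dt}\int_{\R^d}\varphi f_N^{1;t}-\int_{\R^d}f^\circ\,(\nabla-\beta v)\cdot(D_\beta\nabla\varphi)\bigg|\,\lesssim\,\langle t\rangle^4N^{-\frac12}+\langle t\rangle^2e^{-\gamma t}.
\end{equation}
Consequently, for every $0<r<\frac18$,
\begin{equation}\label{eq:limit}
\lim_{N\uparrow\infty}N(\partial_tf_N^{1;t})|_{t=N^r\tau}=\nabla\cdot\big(D_\beta(\nabla f^\circ+\beta vf^\circ)\big)
\end{equation}
in the sense of distributions in $(\tau,v)\in\R^+\times\R^d$.
\end{theor}

We do not claim that the exponent $\frac18$ is optimal: it is remarked in~\cite{DLB} that the range in~\cite{DSR} could be improved at best to $r<\frac14$. The timescale $t\sim N$ is out of reach of our method.

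\medskip\noindent
{\bf Outline of the paper.}
Section~\ref{sec:klim} bounds the fluctuations of the empirical measure and gives their equation. Section~\ref{sec:lin} reduces the derivative in~\eqref{eq:main} to a friction term and a diffusion term, and Section~\ref{sec:markov} computes their long-time limits. Appendix~\ref{app}, which is not needed for Theorem~\ref{th:main}, removes the condition on the temperature.

\medskip\noindent
{\bf Notation.}
\begin{enumerate}[$\bullet$]
\item The constants in $\lesssim$ and $O(\cdot)$ depend only on $d$, $\beta$, $\|V\|_{W^{4,\infty}}$, and $\|f^\circ/M_\beta\|_{\Ld^\infty}$. We set $\langle a\rangle:=(1+|a|^2)^{1/2}$.
\item $\E$ is the expectation with respect to $F_N^\circ$, and $\|Y\|_p:=\E[|Y|^p]^{1/p}$.
\item We set $\hV(k):=\int_{\T^d}e^{-ik\cdot x}V(x)\,dx$, $\hM(\eta):=e^{-|\eta|^2/(2\beta)}$, and
\[m_k(t):=\hM(tk)=\int_{\R^d}e^{\pm itk\cdot v}M_\beta(v)\,dv.\]
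\item Sums over $k$ or $\ell$ run over $\Lambda$. Note that $|k|\ge1$ on $\Lambda$.
\end{enumerate}

\section{Fluctuations and the Klimontovich equation}\label{sec:klim}
This section collects the two general facts on which the proof rests: a time-uniform bound on fluctuations, and their exact equation.

The hypotheses give $0\le\beta\hV(k)\le\frac12$. Adding a constant to $V$ changes none of \eqref{eq:newton}--\eqref{eq:eps}, so we assume that $\hV(0)=0$. For $\delta>0$ we have $\sum_ke^{-\delta|k|^2}|k|^4\hV(k)=(e^{\delta\triangle}\triangle^2V)(0)\le\|\triangle^2V\|_{\Ld^\infty}$. Letting $\delta\downarrow0$, we get
\begin{equation}\label{eq:sum}
\sum_k|k|^4\hV(k)\lesssim1,
\end{equation}
which ensures the absolute convergence of all series below.

\subsection{A priori estimates}
For $k\in2\pi\Z^d$ and $\eta\in\R^d$, define the Fourier modes of the centered empirical measure and of its spatial density,
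\[\nu^t(k,\eta):=\frac1N\sum_{j=0}^Ne^{-ik\cdot x_j^t-i\eta\cdot v_j^t}-\mathbf 1_{k=0}\,\hM(\eta),\qquad\rho_k^t:=\nu^t(k,0).\]
The tagged particle is included in the sum. Since $\nabla V(0)=0$, all particles move in the same field,
\begin{equation}\label{eq:field}
\frac d{dt}v_j^t=E^t(x_j^t),\qquad E^t(x):=-i\sum_\ell\ell\,\hV(\ell)\,\rho_\ell^t\,e^{i\ell\cdot x}.
\end{equation}

\begin{lem}[Time-uniform bounds]\label{lem:apriori}
For all $t\ge0$ we have $F_N^t\lesssim M_\beta^{\otimes(N+1)}$. Moreover, uniformly in $t,k,\eta$,
\[\|\nu^t(k,\eta)\|_4+\|E^t(x_0^t)\|_2\lesssim N^{-\frac12}.\]
\end{lem}

\begin{proof}
Consider the potential energies of the whole system and of the bath,
\[U:=\frac1{2N}\sum_{j,l=0}^NV(x_j-x_l),\qquad U':=\frac1{2N}\sum_{1\le j\ne l\le N}V(x_j-x_l).\]
We have $|U-U'|\le2\|V\|_{\Ld^\infty}$. Since $U'$ has mean zero on $(\T^d)^N$, Jensen's inequality gives $\int e^{-\beta U'}\ge1$. Hence $F_N^\circ\lesssim M_\beta^{\otimes(N+1)}e^{-\beta U}$. The right-hand side is a function of the total energy. As the flow preserves both the energy and Lebesgue measure, $F_N^t$ satisfies the same bound. The first claim follows, because
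\[U=\frac1{2N}\sum_k\hV(k)\Big|\sum_{j=0}^Ne^{-ik\cdot x_j}\Big|^2\ge0.\]
We may thus estimate $\|\nu^t(k,\eta)\|_4$ as if the $z_j^t$ were independent with density $M_\beta$. In that case $N\nu^t(k,\eta)$ is, up to $O(1)$, a sum of $N+1$ independent centered variables bounded by $2$, so its fourth moment is $O(N^2)$. Finally, $|E^t|\le\sum_\ell|\ell|\hV(\ell)|\rho_\ell^t|$.
\end{proof}

\subsection{The Klimontovich equation}
For $h\in C^1(\D)$, let $T_uh(x,v):=h(x+uv,v)$. Differentiating $s\mapsto T_{t-s}h(z_j^s)$ gives Duhamel's formula,
\begin{equation}\label{eq:duhamel}
h(z_j^t)=T_th(z_j^\circ)+\int_0^tE^s(x_j^s)\cdot(\nabla_vT_{t-s}h)(z_j^s)\,ds.
\end{equation}

\begin{lem}[Equation for fluctuations]\label{lem:klim}
Let $k\in2\pi\Z^d$ and $\eta\in\R^d$, and write $\eta_u:=\eta+uk$. Then
\begin{equation}\label{eq:klim}
\nu^t(k,\eta)+\int_0^tK_{k,\eta}(t-s)\,\rho_k^s\,ds=\nu^0(k,\eta_t)-Q^t(k,\eta),
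\end{equation}
where
\begin{align}
K_{k,\eta}(u)&:=\hV(k)\,(k\cdot\eta_u)\,\hM(\eta_u)=-\beta\hV(k)\,\tfrac d{du}\hM(\eta_u),\nonumber\\
Q^t(k,\eta)&:=\int_0^t\sum_\ell\hV(\ell)\,(\ell\cdot\eta_{t-s})\,\rho_\ell^s\,\nu^s(k-\ell,\eta_{t-s})\,ds.\label{eq:Q}
\end{align}
In addition,
\begin{equation}\label{eq:KQ}
\int_0^\infty|K_{k,\eta}|\lesssim1,\qquad\|Q^t(k,\eta)\|_2\lesssim\frac{t|\eta|+t^2|k|}N.
\end{equation}
\end{lem}

\begin{proof}
For $h=e^{-ik\cdot x-i\eta\cdot v}$ we have $T_uh=e^{-ik\cdot x-i\eta_u\cdot v}$, so that
\[E^s(x)\cdot\nabla_vT_uh=-\sum_\ell\hV(\ell)\,(\ell\cdot\eta_u)\,\rho_\ell^s\,e^{-i(k-\ell)\cdot x-i\eta_u\cdot v}.\]
Apply $\frac1N\sum_{j=0}^N$ to~\eqref{eq:duhamel}. The last exponential becomes $\nu^s(k-\ell,\eta_u)+\mathbf 1_{\ell=k}\hM(\eta_u)$, which yields~\eqref{eq:klim}. The bound on $K_{k,\eta}$ holds because $u\mapsto\hM(\eta_u)$ has total variation at most $2$. The bound on $Q^t$ follows from Lemma~\ref{lem:apriori} and H\"older's inequality.
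\end{proof}

\section{Linearization on intermediate timescales}\label{sec:lin}
We now solve~\eqref{eq:klim} to leading order, and use the result to compute the mean force on the tagged particle.

\subsection{Dressed particles}
For $k\in\Lambda$ and $\eta=0$, equation~\eqref{eq:klim} is a Volterra equation for $\rho_k$ with kernel $K_k:=K_{k,0}=-\beta\hV(k)m_k'$. Below, $*$ denotes convolution on $[0,\infty)$.

\begin{lem}[Resolvent]\label{lem:resolvent}
There exist $\gamma>0$ and real measures $R_k=R_{-k}$ on $[0,\infty)$ such that, for all $k\in\Lambda$,
\[R_k*(\delta_0+K_k)=\delta_0,\qquad\int_{[0,\infty)}e^{\gamma p}\,|R_k|(dp)\lesssim1.\]
\end{lem}

\begin{proof}
Substituting $t=\sqrt\beta\,u/|k|$, we find for $\gamma$ small enough, depending only on $\beta$,
\[\int_0^\infty e^{\gamma t}|K_k(t)|\,dt\le\beta\hV(k)\int_0^\infty e^{\gamma\sqrt\beta u}\,u\,e^{-\frac{u^2}2}du\le\frac34.\]
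This weighted norm is submultiplicative under convolution, so we can take $R_k:=\delta_0+\sum_{n\ge1}(-K_k)^{*n}$.
\end{proof}

Define the amplitude of a dressed particle, and the density created by the dressed bath,
\[a_k(t,v):=\int_{[0,t]}e^{-i(t-p)k\cdot v}R_k(dp),\qquad\xi_k^t:=\frac1N\sum_{j=1}^Ne^{-ik\cdot x_j^\circ}a_k(t,v_j^\circ).\]
Note that $|a_k|\lesssim1$, that $\xi_{-k}^t=\overline{\xi_k^t}$, and that $\xi_k^t$ depends only on the initial bath $(z_1^\circ,\ldots,z_N^\circ)$. Convolving~\eqref{eq:klim} at $\eta=0$ with $R_k$, we get the exact identity
\begin{equation}\label{eq:rho}
\rho_k^t=\xi_k^t+\frac1Ne^{-ik\cdot x_0^\circ}a_k(t,v_0^\circ)-\int_{[0,t]}Q^{t-p}(k,0)\,R_k(dp).
\end{equation}
The first two terms on the right add up to $\int_{[0,t]}\nu^0(k,(t-p)k)R_k(dp)$. Lemma~\ref{lem:apriori} and~\eqref{eq:KQ} thus give
\begin{equation}\label{eq:xi}
\|\xi_k^t\|_2\lesssim N^{-\frac12},\qquad\|\rho_k^t-\xi_k^t\|_2\lesssim|k|\langle t\rangle^2N^{-1}.
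\end{equation}

The next lemma is the key point. It shows that only the second term in~\eqref{eq:rho} is correlated with the tagged particle at order $\frac1N$.

\begin{lem}[Decoupling]\label{lem:decoupling}
Let $\chi$ be a bounded function of $z_0^\circ$ with $\E[\chi]=0$. Then, for all $k\in\Lambda$ and $t\ge0$,
\[N\E[\chi\rho_k^t]=\E\big[\chi\,e^{-ik\cdot x_0^\circ}a_k(t,v_0^\circ)\big]+O\big(\|\chi\|_\infty|k|^2\langle t\rangle^4N^{-\frac12}\big).\]
\end{lem}

\begin{proof}
Let $\Pi$ be the conditional expectation given the initial bath. We first claim that, for all $k'\in2\pi\Z^d$, $\eta\in\R^d$, and $s\ge0$,
\begin{equation}\label{eq:Pi}
\|(1-\Pi)\nu^s(k',\eta)\|_2\lesssim\big(\langle k'\rangle\langle s\rangle^2+s|\eta|\big)N^{-1}.
\end{equation}
Indeed, apply $1-\Pi$ to~\eqref{eq:klim}. In $\nu^0$ only the term $j=0$ survives, and it is $O(\frac1N)$. The integral term vanishes if $k'=0$; otherwise we use $(1-\Pi)\rho_{k'}=(1-\Pi)(\rho_{k'}-\xi_{k'})$. The claim then follows from~\eqref{eq:KQ} and~\eqref{eq:xi}.

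For $0\le s\le t$ and $\ell\in\Lambda$, consider the factors $Y:=\rho_\ell^s$ and $Y':=\nu^s(k-\ell,(t-s)k)$ that appear in $Q^t(k,0)$. By~\eqref{eq:initial}, $\chi$ is independent of the initial bath, so $\E[\chi\,(\Pi Y)(\Pi Y')]=0$. Hence, by~\eqref{eq:Pi} and Lemma~\ref{lem:apriori},
\begin{align*}
|\E[\chi YY']|&\le\|\chi\|_\infty\big(\|(1-\Pi)Y\|_2\|Y'\|_2+\|Y\|_2\|(1-\Pi)Y'\|_2\big)\\
&\lesssim\|\chi\|_\infty|k||\ell|\langle t\rangle^2N^{-\frac32}.
\end{align*}
Inserting this into~\eqref{eq:Q} gives $|\E[\chi Q^t(k,0)]|\lesssim\|\chi\|_\infty|k|^2\langle t\rangle^4N^{-3/2}$ for all $t\ge0$. Independence also gives $\E[\chi\xi_k^t]=0$, and we conclude by~\eqref{eq:rho}.
\end{proof}

\subsection{The mean force on the tagged particle}
From now on, fix $\varphi$ as in Theorem~\ref{th:main}, and set
\[\Phi_k(u,v):=e^{iuk\cdot v}\,k\cdot\nabla\varphi(v),\qquad\Gamma_k(t,s):=N\,\E\big[\xi_k^t\,\overline{\xi_k^s}\big].\]
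Note that
\begin{equation}\label{eq:Phi}
|\nabla_v^n\Phi_k(u,v)|\lesssim|k|^{n+1}\langle u\rangle^n\qquad\text{for $n=0,1,2$}.
\end{equation}

\begin{prop}\label{prop:force}
For all $t\ge0$,
\[N\frac d{dt}\int_{\R^d}\varphi f_N^{1;t}=\sum_k\int_{\R^d}\big(A_k+B_k\big)(t,v)\,f^\circ(v)\,dv+O\big(\langle t\rangle^4N^{-\frac12}\big),\]
where the friction term $A_k$ and the diffusion term $B_k$ are
\begin{align*}
A_k(t,v)&:=-i\hV(k)\,a_k(t,v)\,\Phi_k(t,v),\\
B_k(t,v)&:=\hV(k)^2\int_0^t\Gamma_k(t,s)\,k\cdot\nabla_v\Phi_k(t-s,v)\,ds.
\end{align*}
\end{prop}

\begin{proof}
Let $h_k(x,v):=e^{ik\cdot x}k\cdot\nabla\varphi(v)$. By~\eqref{eq:field}, the left-hand side equals
\[N\E\big[E^t(x_0^t)\cdot\nabla\varphi(v_0^t)\big]=-iN\sum_k\hV(k)\,\E\big[\rho_k^t\,h_k(z_0^t)\big].\]
Since $T_uh_k=e^{ik\cdot x}\Phi_k(u,v)$, Duhamel's formula~\eqref{eq:duhamel} splits this as $I_1+I_2$, with
\begin{align*}
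I_1&:=-iN\sum_k\hV(k)\,\E\big[\rho_k^t\,e^{ik\cdot x_0^\circ}\Phi_k(t,v_0^\circ)\big],\\
I_2&:=-N\sum_{k,\ell}\hV(k)\hV(\ell)\int_0^t\E\big[\rho_k^t\,\rho_\ell^s\,w_{k,\ell,t-s}(z_0^s)\big]\,ds,
\end{align*}
where $w_{k,\ell,u}(x,v):=e^{i(k+\ell)\cdot x}\,\ell\cdot\nabla_v\Phi_k(u,v)$.

\step1 Friction.
The variable $\chi:=e^{ik\cdot x_0^\circ}\Phi_k(t,v_0^\circ)$ is $O(|k|)$. It is centered, because $x_0^\circ$ is uniform and independent of $v_0^\circ$. Lemma~\ref{lem:decoupling} and~\eqref{eq:sum} then give
\[I_1=\sum_k\int_{\R^d}A_k(t,\cdot)f^\circ+O\big(\langle t\rangle^4N^{-\frac12}\big).\]

\step2 Diffusion.
Fix $k,\ell$ and $s\le t$, and write $w:=w_{k,\ell,t-s}$. By~\eqref{eq:Phi}, we have $|w|\lesssim|k|^2|\ell|\langle t\rangle$, and $|\nabla_vT_uw|\lesssim|k|^3|\ell|^2\langle t\rangle^2$ for $0\le u\le t$. Using~\eqref{eq:duhamel} once more, together with Lemma~\ref{lem:apriori}, we get
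\[\|w(z_0^s)-T_sw(z_0^\circ)\|_2\lesssim|k|^3|\ell|^2\langle t\rangle^3N^{-\frac12}.\]
Lemma~\ref{lem:apriori} and~\eqref{eq:xi} also give
\[\|\rho_k^t\rho_\ell^s\|_2\lesssim N^{-1},\qquad\|\rho_k^t\rho_\ell^s-\xi_k^t\xi_\ell^s\|_1\lesssim|k||\ell|\langle t\rangle^2N^{-\frac32}.\]
Combining these bounds, and using that $z_0^\circ$ is independent of the initial bath, we obtain
\[\E\big[\rho_k^t\rho_\ell^s\,w(z_0^s)\big]=\E\big[\xi_k^t\xi_\ell^s\big]\,\E\big[T_sw(z_0^\circ)\big]+O\big(|k|^3|\ell|^2\langle t\rangle^3N^{-\frac32}\big).\]
Averaging over $x_0^\circ$ yields
\[\E\big[T_sw(z_0^\circ)\big]=-\mathbf 1_{\ell=-k}\int_{\R^d}k\cdot\nabla_v\Phi_k(t-s,v)\,f^\circ(v)\,dv.\]
We integrate in $s$ and sum over $k,\ell$ using~\eqref{eq:sum}, to find
\[I_2=\sum_k\int_{\R^d}B_k(t,\cdot)f^\circ+O\big(\langle t\rangle^4N^{-\frac12}\big).\qedhere\]
\end{proof}

\section{Markovian limit}\label{sec:markov}
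It remains to compute $A_k$ and $B_k$ for large $t$. As the left-hand side in Proposition~\ref{prop:force} is real, only their real parts matter. For $\omega\in\R$, set
\[\e_k(\omega):=1+\int_0^\infty e^{-i\omega t}K_k(t)\,dt.\]
Inserting $\frac1{y-i\alpha}=i\int_0^\infty e^{-it(y-i\alpha)}dt$ into~\eqref{eq:eps} and letting $\alpha\downarrow0$ shows that $\e_\beta(k,k\cdot v)=\e_k(k\cdot v)$. Lemma~\ref{lem:resolvent} and an integration by parts give, respectively,
\begin{equation}\label{eq:epsk}
\int_{[0,\infty)}e^{-i\omega p}R_k(dp)=\frac1{\e_k(\omega)},\qquad\operatorname{Im}\e_k(\omega)=-\beta\hV(k)\,\omega\int_0^\infty\cos(\omega t)\,m_k(t)\,dt.
\end{equation}
The last integral equals $\frac\pi{|k|}(\frac\beta{2\pi})^{1/2}e^{-\beta\omega^2/(2|k|^2)}$, so~\eqref{eq:D} reads
\begin{equation}\label{eq:b}
D_\beta(v)=\sum_k\hV(k)^2\,b_k(k\cdot v)\,k\otimes k,\qquad b_k(\omega):=\frac1{|\e_k(\omega)|^2}\int_0^\infty\cos(\omega t)\,m_k(t)\,dt.
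\end{equation}

\subsection{Contribution from friction}
\begin{lem}\label{lem:friction}
Uniformly in $k\in\Lambda$, $t\ge0$, and $v\in\R^d$,
\[\operatorname{Re}A_k(t,v)=-\beta\hV(k)^2\,b_k(k\cdot v)\,(k\cdot v)\,k\cdot\nabla\varphi(v)+O\big(|k|\hV(k)e^{-\gamma t}\big).\]
\end{lem}

\begin{proof}
Let $\omega:=k\cdot v$. By Lemma~\ref{lem:resolvent} and~\eqref{eq:epsk},
\[e^{it\omega}a_k(t,v)=\int_{[0,t]}e^{i\omega p}R_k(dp)=\frac{\e_k(\omega)}{|\e_k(\omega)|^2}+O(e^{-\gamma t}),\]
and the imaginary part of the main term is $-\beta\hV(k)\,\omega\,b_k(\omega)$. Now multiply by $\hV(k)\,k\cdot\nabla\varphi(v)$.
\end{proof}

\subsection{Contribution from diffusion}
\begin{lem}\label{lem:diffusion}
The functions $b_k$ are uniformly bounded in $C^1_b(\R)$. Moreover, uniformly in $N\ge1$, $k\in\Lambda$, $t\ge0$, and $v\in\R^d$,
\[\operatorname{Re}B_k(t,v)=\hV(k)^2\,k\cdot\nabla\big(b_k(k\cdot v)\,k\cdot\nabla\varphi(v)\big)+O\big(|k|^3\hV(k)^2\langle t\rangle^2e^{-\gamma t}\big).\]
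\end{lem}

\begin{proof}
We use repeatedly that $m_k(u)\le e^{-u^2/(2\beta)}\lesssim e^{-\gamma u}$ for all $u\in\R$. Define
\[c_k(u):=\iint_{[0,\infty)^2}m_k(u-p+q)\,R_k(dp)R_k(dq).\]
This function is real and even, and $|c_k(u)|\lesssim e^{-\gamma|u|}$ by Lemma~\ref{lem:resolvent}. By~\eqref{eq:epsk}, its Fourier transform is that of $m_k$ divided by $|\e_k|^2$. Therefore
\begin{equation}\label{eq:c}
\int_0^\infty\cos(\omega u)\,c_k(u)\,du=b_k(\omega),
\end{equation}
which proves the first assertion. Next, we claim that
\begin{equation}\label{eq:Gamma}
\Gamma_k(t,s)=c_k(t-s)+O(e^{-\gamma t})\qquad\text{for $0\le s\le t$}.
\end{equation}
Initially, the bath velocities are independent Maxwellian variables, independent of the positions. Separating diagonal and off-diagonal terms in $\xi_k^t\overline{\xi_k^s}$, we thus find
\[\Gamma_k(t,s)=\int_{\R^d}a_k(t,\cdot)\overline{a_k(s,\cdot)}M_\beta+\sigma_k\Big(\int_{\R^d}a_k(t,\cdot)M_\beta\Big)\Big(\int_{\R^d}\overline{a_k(s,\cdot)}M_\beta\Big),\]
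where $\sigma_k:=N\|\frac1N\sum_{j=1}^Ne^{-ik\cdot x_j^\circ}\|_2^2-1$. We have $|\sigma_k|\lesssim1$ by Lemma~\ref{lem:apriori}, and
\[\int_{\R^d}a_k(t,\cdot)M_\beta=\int_{[0,t]}m_k(t-p)R_k(dp)=O(e^{-\gamma t}),\]
so the off-diagonal term is $O(e^{-\gamma t})$. The diagonal term is the integral defining $c_k(t-s)$, restricted to $p\le t$ and $q\le s$. If $p>t$ or $q>s$, then $m_k(t-s-p+q)\lesssim e^{-\gamma(t-p)}$. By Lemma~\ref{lem:resolvent}, the missing part of the integral is therefore $O(e^{-\gamma t})$, and~\eqref{eq:Gamma} follows.

Combining~\eqref{eq:Gamma} with~\eqref{eq:Phi} and the decay of $c_k$, we get
\[\int_0^t\Gamma_k(t,s)\,k\cdot\nabla_v\Phi_k(t-s,v)\,ds=k\cdot\nabla_v\int_0^\infty c_k(u)\Phi_k(u,v)\,du+O\big(|k|^3\langle t\rangle^2e^{-\gamma t}\big).\]
Taking real parts and using~\eqref{eq:c} concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
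Lemma~\ref{lem:diffusion}, \eqref{eq:b}, and~\eqref{eq:sum} show that $D_\beta\in C^1_b(\R^d)$. Summing the estimates of Lemmas~\ref{lem:friction} and~\ref{lem:diffusion} over $k$ gives
\[\sum_k\operatorname{Re}(A_k+B_k)(t,v)=(\nabla-\beta v)\cdot(D_\beta\nabla\varphi)(v)+O\big(\langle t\rangle^2e^{-\gamma t}\big).\]
Together with Proposition~\ref{prop:force}, this is~\eqref{eq:main}. As $D_\beta$ is symmetric, the second integral in~\eqref{eq:main} is the action of the distribution $\nabla\cdot(D_\beta(\nabla f^\circ+\beta vf^\circ))$ on $\varphi$.

Finally, let $\psi\in C^\infty_c([0,\infty)\times\R^d)$ be real with $\sup_\tau\|\nabla\psi(\tau,\cdot)\|_{W^{2,\infty}}\le1$. Apply~\eqref{eq:main} with $\varphi=\psi(\tau,\cdot)$ and $t=N^r\tau$, and integrate in $\tau$. The total error is at most $C_\psi(N^{4r-\frac12}+N^{-r})$, which tends to $0$ for $0<r<\frac18$. This proves~\eqref{eq:limit}.\qed

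\appendix
\section{Arbitrary temperature}\label{app}
The condition $\beta\|V\|_{\Ld^\infty}\le\frac12$ was needed only for Lemma~\ref{lem:resolvent}. It can be removed by the classical argument of Penrose~\cite{Penrose}. We use the Paley--Wiener theorem~\cite[Chapter~2, Theorem~4.1]{GLS}: if $K\in\Ld^1(\R^+)$ and $1+\int_0^\infty e^{-zt}K(t)\,dt\ne0$ whenever $\operatorname{Re}z\ge0$, then there is $S\in\Ld^1(\R^+)$ with $(\delta_0-S)*(\delta_0+K)=\delta_0$.

\begin{prop}
Theorem~\ref{th:main} holds for every $\beta>0$, provided that $\gamma$ and the constants are allowed to depend on $V$.
\end{prop}

\begin{proof}
The proof of Lemma~\ref{lem:resolvent} covers all modes but the finitely many with $\beta\hV(k)>\frac12$. Fix such a mode, and consider the entire function $L(z):=1+\int_0^\infty e^{-zt}K_k(t)\,dt$. For $\operatorname{Re}z>0$,
\[L(z)=1+\beta\hV(k)\int_{\R^d}\frac{(k\cdot v)^2}{z^2+(k\cdot v)^2}\,M_\beta(v)\,dv,\]
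which is positive if $z$ is real and is not real otherwise. On the imaginary axis, the formula for $\operatorname{Im}\e_k$ in~\eqref{eq:epsk} shows that $L(i\omega)\notin\R$ for $\omega\ne0$, while $L(0)=1+\beta\hV(k)$. So $L$ has no zero with $\operatorname{Re}z\ge0$. An integration by parts gives $L(z)\to1$ as $|z|\to\infty$ in $\{\operatorname{Re}z\ge-1\}$, so $L$ has finitely many zeros there. Hence it has none with $\operatorname{Re}z\ge-\gamma$ if $\gamma$ is small enough. The Paley--Wiener theorem applied to $e^{\gamma t}K_k(t)$ then provides $R_k:=\delta_0-e^{-\gamma t}S$, as required in Lemma~\ref{lem:resolvent}.
\end{proof}

\end{document}
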